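\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\begin{document}

\title{When the random stable set collapses:\\ a threshold for many-to-many matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under substitutability and the law of aggregate demand, the lotteries over stable matchings of a many-to-many market form a lattice. We determine when this lattice is small whatever the preferences. There are $n$ firms and $n$ workers, each worker is absent with probability $\delta\le 1/2$, and each pair meets with probability $d/n$. The critical value of $d$ is of order $\sqrt{\delta n}+\log n$. Below it, for every preference profile with bounded capacities, all but $o(n)$ agents have the same partners in all stable matchings. Above it, there are one-to-one profiles in which almost every participating worker has arbitrarily many stable partners. In college admissions markets below the threshold, only $o(n)$ agents can manipulate a stable mechanism.
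\end{abstract}

\section{Introduction}

Since Gale and Shapley \cite{GS}, much of matching theory has been about markets with several stable matchings. If preferences are substitutable and satisfy the \textit{law of aggregate demand} (LAD), the stable matchings of a many-to-many market form a distributive lattice \cite{Alkan}. Ju\'arez, Neme and Oviedo \cite{JNO} extend the lattice structure to the \textit{random stable set}, the set of lotteries over stable matchings.

How much this structure matters depends on how large the lattice is. Its size measures the conflict between the two sides and the room for compromise by lottery, and it is closely tied to the gains from misreporting. Roth and Peranson \cite{RP} found that in the market for medical residents it is almost a single point. The known explanations of this fact restrict preferences or let capacities grow. Typically, one side draws its rankings from a particular distribution.

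In this paper we ask when the lattice is small for \emph{every} preference profile. Preferences on both sides are fixed and may be correlated in any way. Chance decides only who takes part and who meets whom. In the basic model there are $n$ agents on each side, each worker is absent with probability $\delta\le1/2$, and each pair meets (say, for an interview) with probability $d/n$.

Our main result is that the answer changes when $d$ is of order
$$d^*=\sqrt{\delta n}+\log n .$$
If $d/d^*\to0$, then in every many-to-many market with substitutable preferences, LAD and bounded capacities of firms, the expected fraction of agents with more than one stable set of partners tends to zero. If $d/d^*\to\infty$, there are marriage markets in which almost every participating worker has unboundedly many stable partners. For any fixed rate of absence, therefore, lists of length $o(\sqrt n)$ force the lattice to collapse, and $\sqrt n$ cannot be improved.

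The positive half comes from an inequality that holds for each firm in every finite market. It rests on the following observation. If a worker is a stable partner of a firm, but not in the firm-optimal stable matching, then the firm wants her when she is absent and does not want her when she is present. We show that few workers can be pivotal for themselves in this way. The inequality also bounds the probability that a firm can manipulate a stable mechanism.

For the negative half, the obstacle is that random absences unbalance the market, and even a small imbalance tends to destroy multiplicity. We construct preferences under which the market absorbs any typical imbalance and still has a large stable set.

\subsection*{Related literature}

Immorlica and Mahdian \cite{IM} prove that few agents have several stable partners when one side has lists of bounded length, drawn independently from a common popularity distribution, and the other side is arbitrary. Kojima and Pathak \cite{KP} treat many-to-one markets and the incentives of colleges, and Storms \cite{Storms} considers substitutable preferences. These papers are the closest to ours. We allow arbitrary preferences on both sides and polynomially long lists, and we identify the threshold. The hypotheses are not nested, because our bound needs each worker's list to be empty with positive probability.

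Ashlagi, Kanoria and Leshno \cite{AKL} show that, with complete and uniformly random preferences, one extra agent makes the stable set small. Uniformly random preferences with partial lists are studied in \cite{KMP,Pittel,PS}, where the behavior of balanced markets changes at lists of length $\log^2 n$. Correlated random preferences are studied in \cite{Lee,GMM}, and a fixed number of large colleges in \cite{AL}. In the other direction, Bir\'o et al.\ \cite{Biro} give theory and evidence of large stable sets in college admissions with contracts.

We use several known ideas. The fixed-point description of stability is due to \cite{Adachi,Fleiner,EO}. Proposition \ref{pivot} belongs to the family of results on the entry of an agent; see \cite{RS,Romm}. Writing a pivotal probability as a covariance is the Margulis--Russo identity. Proposition \ref{manip} is in the spirit of the rejection chains of \cite{KP}. The proof of Lemma \ref{wave} uses the sequential form of deferred acceptance \cite{MW} and Wilson's coupon-collector argument \cite{Wilson}.

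Section \ref{prelim} describes the market. Section \ref{secpivot} relates stable pairs to pivotal workers. Section \ref{secbound} gives the general inequality (Theorem \ref{bound}) and its consequence for incentives. Section \ref{secmain} states the threshold (Theorem \ref{main}) and shows that LAD cannot be dropped. Section \ref{conc} concludes. Appendix \ref{appA} proves the upper bounds and Appendix \ref{appB} the lower bounds.

\section{Preliminaries}\label{prelim}

Let $F$ be a finite set of \textit{firms} and $W$ a finite set of \textit{workers}. Each agent $a$ has a strict preference $>_a$ over the subsets of the other side, and $C_a(S)$ denotes the best subset of $S$. Choice is therefore \textit{consistent}: $C_a(S)\subseteq T\subseteq S$ implies $C_a(T)=C_a(S)$. Except in Subsection \ref{nolad}, every agent satisfies both of the following conditions.
\begin{itemize}
\item \textbf{Substitutability:} if $b\in T\subseteq S$ and $b\in C_a(S)$, then $b\in C_a(T)$.
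\item \textbf{LAD:} if $T\subseteq S$, then $|C_a(T)|\le|C_a(S)|$.
\end{itemize}
The \textbf{capacity} of $a$ is $q_a=\max_S|C_a(S)|$. A special case is an agent who is \textbf{responsive} with quota $q$, in the usual sense \cite{RS}. Such an agent ranks individuals and chooses the $q$ best acceptable members of $S$, or all of them if there are fewer. We write $S+b$ for $S\cup\{b\}$.

Only the pairs in a graph $G\subseteq F\times W$ are \textit{available}. For any set of pairs $X$, let $X(a)$ be the set of agents paired with $a$ in $X$. The graph $G-e$ omits the pair $e$, and $G-w$ omits all pairs of $w$. Let
$$O_a(S)=\{b: b\in C_a(S+b)\}$$
be the set of agents that $a$ \textit{wants} when holding $S$. This set does not depend on availability.

\begin{definition}
A \textbf{matching} is a set $\mu\subseteq G$. It is \textbf{stable} if $C_a(\mu(a))=\mu(a)$ for every $a$ and it has no blocking pair, that is, no $(f,w)\in G\setminus\mu$ with $w\in O_f(\mu(f))$ and $f\in O_w(\mu(w))$. The \textbf{random stable set} $\mathcal{RS}(G)$ is the convex hull of the incidence vectors of the stable matchings.
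\end{definition}

We use two classical facts. First, there is a \textit{firm-optimal} stable matching $\mu^G$: it satisfies $C_f(\mu^G(f)\cup\mu(f))=\mu^G(f)$ for every firm $f$ and every stable $\mu$ \cite{Roth,Blair}. Second, each agent has the same number of partners in all stable matchings. This is the \textit{Rural Hospital Theorem} (RHT) \cite{Alkan}.

\begin{definition}
A pair is \textbf{extra} if it belongs to some stable matching but not to $\mu^G$. We denote by $M_f$ the number of extra pairs of firm $f$, and $M=\sum_fM_f$.
\end{definition}

We now make $G$ random and keep preferences fixed. The \textit{lists} $G(w)$, $w\in W$, are independent, and
$$\delta_w=\Pp\big(G(w)=\emptyset\big)>0 .$$
Let $\rho_{fw}\ge0$ be numbers such that
$$\Pp\big(f\in G(w)\ \big|\ G(w)\setminus\{f\}=S\big)\le\rho_{fw}$$
for every \emph{nonempty} $S$ for which the condition has positive probability.

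The leading case is the model $\mathcal G(n,d,\delta)$. Here $|F|=|W|=n$, each worker is absent (has no pairs) with probability $\delta$, and each pair of a present worker is available with probability $d/n$, all independently. In this model
\begin{equation}\label{unif}
\rho_{fw}=d/n,\qquad \delta_w\ge\max\{\delta,(1-d/n)^n\}.
\end{equation}
Logarithms are natural.

\section{Stable pairs and pivotal workers}\label{secpivot}

This section contains two results about a fixed graph. The first says that $M$ controls the size of the random stable set.

\begin{proposition}\label{size}
At most $M$ agents on each side have more than one stable set of partners, and the $\ell_1$-diameter of $\mathcal{RS}(G)$ is at most $2M$.
\end{proposition}
\begin{proof} See Appendix \ref{appA}. \end{proof}

The second gives a necessary condition for a pair to be extra. Let
$$X^G=\{(f,w)\in F\times W: w\in O_f(\mu^G(f))\}$$
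record whom the firms want at the firm-optimal stable matching.

\begin{proposition}\label{pivot}
Let $e=(f,w)\in F\times W$. Then:
\begin{enumerate}[(i)]
\item $X^G\subseteq X^{G-w}$;
\item $e\in X^G$ if and only if $e\in X^{G-e}$;
\item if $e$ is extra, then $e\in X^{G-w}\setminus X^G$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{appA}. \end{proof}

\begin{example}
Consider the one-to-one market in which all pairs are available and
$$w_1>_{f_1}w_2,\qquad w_2>_{f_2}w_1,\qquad f_2>_{w_1}f_1,\qquad f_1>_{w_2}f_2 .$$
Both perfect matchings are stable, and $(f_1,w_2)$ is extra. At the firm-optimal matching, $f_1$ holds $w_1$ and does not want $w_2$. If $w_2$ is absent, then $f_2$ hires $w_1$, so $f_1$ is vacant and wants $w_2$.
\end{example}

\section{A bound on the random stable set}\label{secbound}

By Proposition \ref{pivot}, a pair $(f,w)$ is extra only if two things happen. The pair must be available, and the presence of $w$ must decide whether $f$ wants her. The second event does not depend on whether the pair itself is available. Its probability, summed over $w$, can be written as the expected surplus of absences among the workers whom $f$ wants, suitably weighted. This surplus is small because the sets $O_f(S)$ form a simple family. Define
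$$\sigma_f=\Big(\sum_{w\in W}\rho_{fw}^2\,\frac{1-\delta_w}{\delta_w}\Big)^{1/2}.$$

\begin{theorem}\label{bound}
There is an absolute constant $K$ such that, for every profile of substitutable preferences satisfying LAD and every firm $f$,
$$\E M_f\le K\sqrt{q_f}\,\sigma_f .$$
If $f$ is responsive, then $\E M_f\le2\sigma_f$, whatever its quota.
\end{theorem}
\begin{proof} See Appendix \ref{appA}. \end{proof}

The bound does not involve the number of firms, or the preferences and capacities of any other agent.

\subsection{Incentives}

Say that agent $a$ \textbf{can manipulate} in $G$ if $\nu(a)>_a\mu(a)$ for some stable matching $\mu$ and some matching $\nu$ that is stable after $a$ alone misreports. An agent who cannot manipulate has nothing to gain under any stable mechanism, deterministic or random, even if it knows $G$ and all preferences.

An agent with several positions may be able to manipulate although its stable set of partners is unique. This cannot happen if uniqueness also holds for all smaller quotas.

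\begin{proposition}\label{manip}
Let $a$ be responsive with quota $q$. Suppose that, for each $j=1,\dots,q$, agent $a$ has a unique stable set of partners when its quota is replaced by $j$. Then $a$ cannot manipulate.
\end{proposition}
\begin{proof} See Appendix \ref{appA}. \end{proof}

\begin{corollary}\label{incent}
A responsive firm $f$ can manipulate with probability at most $2q_f\sigma_f$. If all firms are responsive and each worker takes at most one job, the expected number of agents who can manipulate is at most $2\sum_f(q_f+1)\sigma_f$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{bound} to the $q_f$ markets in Proposition \ref{manip} and take a union bound. A worker who can manipulate has several stable partners, by Proposition \ref{manip} with $q=1$, and there are at most $M$ such workers.
\end{proof}

\section{Main result}\label{secmain}

We now turn to $\mathcal G(n,d,\delta)$ and show that Theorem \ref{bound} locates the threshold up to a constant factor.

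\begin{theorem}\label{main}
Let $G$ be drawn from $\mathcal G(n,d,\delta)$, where $0\le\delta\le1/2$ and $0\le d\le n$ may depend on $n$, and let $d^*=\sqrt{\delta n}+\log n$.
\begin{enumerate}[(i)]
\item For every profile of substitutable preferences satisfying LAD in which firms have capacity at most $q$,
$$\frac{\E M}{n}\le\frac{K\sqrt q\;d}{\sqrt{n\max\{\delta,(1-d/n)^n\}}}.$$
For fixed $q$, the right side tends to zero whenever $d/d^*\to0$.
\item For every $\varepsilon\in(0,1)$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$ and $s$ is a positive integer with
$$d\ge C\big(s(1+\sqrt{\delta n})+\log n\big),$$
then there is a one-to-one preference profile for which the expected number of present workers with fewer than $s$ stable partners is at most $\varepsilon n$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{appA} for (i) and Appendix \ref{appB} for (ii). \end{proof}

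Thus, if $d/d^*\to0$ and capacities are bounded, the random stable set has expected diameter $o(n)$, and the total in Corollary \ref{incent} is $o(n)$ as well. If $d/d^*\to\infty$, part (ii) applies for every fixed $s$ and $\varepsilon$. For fixed $\delta>0$ and $d$ above a large multiple of $\sqrt n$, the two parts match: the largest value of $\E M/n$ over one-to-one profiles is of order $d/\sqrt{\delta n}$.

\medskip
\noindent\textbf{Example 1 (Continued)} \textit{Take $n/2$ copies of the market, with pairs from different copies unacceptable. A copy keeps its two stable matchings with probability $(1-\delta)^2(d/n)^4$. The case $d=n$ shows that random absences alone do not make the stable set small. However, the multiplicity disappears as soon as $d=o(n)$, so this profile is far from the worst one.}
\medskip

The profile in part (ii) assigns a \textit{level} to each pair, which can be read as a fixed wage. Firms prefer low levels and workers prefer high levels. If the two sides have equal size, there are stable matchings concentrated near almost any given level. We give the firms staggered reservation levels, so that they leave the market one at a time as the level rises. For any typical number of present workers, there is then an interval of levels on which exactly that many firms remain. Stable matchings can be found throughout this interval.

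\subsection{Markets without the law of aggregate demand}\label{nolad}

Substitutability alone is not enough. For the parameters of the next result and $\delta=1/2$, the bound in Theorem \ref{main}(i) would be $O(n^{-1/2}\log^{3/2}n)$.

\begin{proposition}\label{fail}
Let $d=5\log n$ and $\delta\le1/2$. There is a substitutable profile with capacities at most $\lceil30\log n\rceil$ such that, with probability tending to one, every firm and every present worker has more than one stable set of partners in $\mathcal G(n,d,\delta)$.
\end{proposition}
\begin{proof} See Appendix \ref{appB}. \end{proof}

\section{Concluding remarks}\label{conc}

The conditions under which \cite{JNO} obtain the lattice of random stable matchings also make that lattice small, provided that meetings are sparse and participation is uncertain. No distributional assumption on preferences is needed. With a fixed rate of absence and bounded capacities, lotteries over stable matchings can matter to a positive fraction of agents only if each agent meets at least of order $\sqrt n$ others.

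We do not show that the rate in Theorem \ref{main}(i) is optimal below the threshold, and we do not identify the constants at the threshold. Our argument also does not cover lists of exactly fixed length, for which $\rho_{fw}$ is not small.

\appendix
\section*{Appendix}

\section{The upper bounds}\label{appA}

The sets $O_a$ have the following properties.
\begin{enumerate}[(O1)]
\item If $S\subseteq T$, then $O_a(T)\subseteq O_a(S)$.
\item $C_a(S)=S\cap O_a(S)$ and $O_a(C_a(S))=O_a(S)$.
\item If $C_a(S)=S\subseteq T$ and $(T\setminus S)\cap O_a(S)=\emptyset$, then $O_a(T)=O_a(S)$.
\end{enumerate}
Property (O1) is substitutability, and the first part of (O2) is immediate. Substitutability gives $C_a(S+b)\subseteq C_a(S)+b\subseteq S+b$, so consistency gives $C_a(C_a(S)+b)=C_a(S+b)$. This is the second part. In (O3) we have $C_a(T)\subseteq T\cap O_a(S)\subseteq S$, so $C_a(T)=S$ by consistency, and (O2) applies.

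For $X\subseteq F\times W$ define
$$Y_G(X)=\{(f,w)\in G: f\in O_w((X\cap G)(w))\},$$
$$T_G(X)=\{(f,w)\in F\times W: w\in O_f(Y_G(X)(f))\}.$$
By (O1), $Y_G$ is decreasing and $T_G$ is increasing. For a matching $\mu$, let $X^\mu=\{(f,w):w\in O_f(\mu(f))\}$. The next lemma is standard, and we prove the form that we need.

\begin{lemma}\label{fix}
The map $\mu\mapsto X^\mu$ is a bijection from the stable matchings of $G$ to the fixed points of $T_G$, with inverse $X\mapsto X\cap Y_G(X)$. The least fixed point is $X^G$.
\end{lemma}
\begin{proof}
Let $X$ be a fixed point, $Y=Y_G(X)$ and $\mu=X\cap Y$. By (O2),
\begin{equation}\label{choices}
\mu(f)=C_f(Y(f)),\qquad \mu(w)=C_w((X\cap G)(w)).
\end{equation}
Hence $C_a(\mu(a))=\mu(a)$ for all $a$, and (O2) gives $O_f(\mu(f))=X(f)$ and $O_w(\mu(w))\cap G(w)=Y(w)$. A blocking pair would lie in $X\cap Y=\mu$. So $\mu$ is stable and $X^\mu=X$.

Conversely, let $\mu$ be stable, $X=X^\mu$ and $Y=Y_G(X)$. The set $(X\cap G)(w)$ contains $\mu(w)$, and its other members lie outside $O_w(\mu(w))$ because there is no blocking pair. By (O3), $Y(w)=O_w(\mu(w))\cap G(w)$. It follows that $X\cap Y=\mu$. Applying (O3) to $\mu(f)\subseteq Y(f)$ gives $T_G(X)=X$.

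Finally, for stable $\mu$, firm-optimality, (O2) and (O1) give
\begin{equation}\label{least}
X^G(f)=O_f(\mu^G(f)\cup\mu(f))\subseteq X^\mu(f).
\end{equation}
So $X^G$ is the least fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
If $\mu$ is stable and $\mu(a)\ne\mu^G(a)$, then $\mu(a)\setminus\mu^G(a)\neq\emptyset$ by RHT, so $a$ belongs to an extra pair. This proves the first claim. For stable $\mu$ and $\nu$ we have $|\mu|=|\nu|=|\mu^G|$ and $|\mu\cup\nu|\le|\mu^G|+M$. Their symmetric difference therefore has at most $2M$ elements. Taking a convex hull does not increase the diameter.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pivot}]
(i) For every $X$ we have $Y_{G-w}(X)\subseteq Y_G(X)$, so $T_G(X)\subseteq T_{G-w}(X)$. Iterating both maps from $\emptyset$ gives the inclusion between their least fixed points.

(ii) We may assume $e\in G$. If $e\notin X^G$, then $e\notin\mu^G$, so $\mu^G$ is stable in $G-e$. Hence $X^{G-e}\subseteq X^G$, and $e\notin X^{G-e}$. If $e\notin X^{G-e}$, then $e$ does not block $\mu^{G-e}$, which is therefore stable in $G$. Hence $X^G\subseteq X^{G-e}$, and $e\notin X^G$.

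(iii) Let $e\in\mu\setminus\mu^G$ with $\mu$ stable. Firm $f$ rejects $w$ from $\mu^G(f)\cup\mu(f)$, so $e\notin X^G$ by (\ref{least}).

Let $H=(G-w)+e$. Since $e\in\mu\subseteq Y_G(X^\mu)$, we have $Y_H(X^\mu)\subseteq Y_G(X^\mu)$, and so $T_H(X^\mu)\supseteq X^\mu$. Iterating $T_H$ from $X^\mu$ gives a fixed point $X'$ that contains $e$. The only pair of $w$ in $H$ is $e$, and $C_w(\{f\})=\{f\}$ by substitutability. Hence $e\in Y_H(X')$, and $e$ belongs to a stable matching of $H$ by Lemma \ref{fix}.

By RHT, $w$ is matched in every stable matching of $H$. Thus $\mu^{G-w}$ is not stable in $H$. The only pair that can block it is $e$, and therefore $e\in X^{G-w}$.
\end{proof}

A family of subsets of $W$ \textit{shatters} a set $B$ if every subset of $B$ is the intersection of $B$ with a member of the family. The \textit{VC dimension} of the family is the largest size of a shattered set.

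\begin{lemma}\label{vc}
The family $\mathcal O_f=\{O_f(S):S\subseteq W\}$ has VC dimension at most $q_f$.
\end{lemma}
\begin{proof}
Let $B$ be shattered and let $w\in B$. Choose $S$ with $O_f(S)\cap B=\{w\}$. By (O1) and (O2), no member of $B\setminus\{w\}$ is chosen from $S\cup B$. So $C_f(S\cup B)\subseteq S+w$, and consistency gives $C_f(S\cup B)=C_f(S+w)$. This set contains $w$, so $w\in C_f(B)$ by substitutability. Hence $C_f(B)=B$ and $|B|\le q_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $f$. Let $I_w$, $I_w^0$ and $Z_w$ be the indicators of the events $(f,w)\in X^G$, $(f,w)\in X^{G-w}$ and $G(w)=\emptyset$, respectively.

By Proposition \ref{pivot}(i), $I_w^0-I_w\in\{0,1\}$. By part (ii), this difference is a function of $G-(f,w)$, and it vanishes if $G(w)\setminus\{f\}=\emptyset$. Conditioning on $G-(f,w)$ and using part (iii), we get
$$\Pp\big((f,w)\text{ is extra}\big)\le\rho_{fw}\,\E[I_w^0-I_w].$$
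The variable $I_w^0$ is independent of $Z_w$, and it equals $I_w$ when $Z_w=1$. Hence $\E[I_wZ_w]=\delta_w\E I_w^0$, and the right side above equals $\E[I_wV_w]$, where
$$V_w=\rho_{fw}(Z_w-\delta_w)/\delta_w .$$
The variables $V_w$ are independent, have mean zero, and satisfy $\sum_w\E V_w^2=\sigma_f^2$. Summing over $w$,
\begin{equation}\label{key}
\E M_f\le\E\sum_{w\in X^G(f)}V_w\le\E\max_{O\in\mathcal O_f}\sum_{w\in O}V_w .
\end{equation}

If $f$ is responsive, every member of $\mathcal O_f$ is an initial segment of its ranking. The sums in (\ref{key}) are then values of a martingale, and Doob's $L^2$ inequality gives the bound $2\sigma_f$.

In general, we may assume $q_f\ge1$. By symmetrization, the right side of (\ref{key}) is at most $2\,\E\max_O\sum_{w\in O}\epsilon_wV_w$, where the $\epsilon_w$ are independent fair signs. Condition on $V\ne0$, and let $\pi$ be the probability measure $\pi(w)=V_w^2/\|V\|_2^2$. The process $O\mapsto\|V\|_2^{-1}\sum_{w\in O}\epsilon_wV_w$ is centered and has subgaussian increments for the metric $\pi(O\triangle O')^{1/2}$.

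Let $\mathcal N(t)$ be the number of balls of radius $t$ needed to cover $\mathcal O_f$ in this metric. Dudley's inequality bounds the expected maximum of the process by $K_1\int_0^1\sqrt{\log\mathcal N(t)}\,dt$. A family of VC dimension at most $q_f$ satisfies $\mathcal N(t)\le(2/t)^{K_2q_f}$ for every $\pi$ and $0<t<1$. Here $K_1$ and $K_2$ are absolute constants; see \cite[Theorems 8.1.3 and 8.3.18]{V}. By Lemma \ref{vc}, we conclude that $\E M_f\le K\sqrt{q_f}\,\E\|V\|_2\le K\sqrt{q_f}\,\sigma_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{manip}]
The two sides play symmetric roles, so let $a$ be a firm $f$. For $P\subseteq W$, let $G[P]$ be the market in which the choice function of $f$ is $S\mapsto S\cap P$. This function is substitutable and satisfies LAD, and under it $f$ always wants exactly $P$. Let $A(P)$ be the set of partners of $f$ in the firm-optimal stable matching of $G[P]$.

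As $P$ grows, the least fixed point $X$ grows and $Y=Y_G(X)$ shrinks. We have $A(P)=P\cap Y(f)$. Moreover, by (\ref{choices}) and LAD, each worker gets weakly more partners and each firm other than $f$ gets weakly fewer. Therefore
\begin{equation}\label{mono}
P\subseteq P'\quad\Longrightarrow\quad A(P')\cap P\subseteq A(P)\ \text{ and }\ |A(P)|\le|A(P')| .
\end{equation}

Suppose that $f$ obtains $S$ in a matching that is stable under some report. This matching is stable in $G[S]$, so $A(S)=S$ by RHT. By (\ref{mono}), $A(S\cap P)=S\cap P$, and hence
\begin{equation}\label{attain}
|S\cap P|\le|A(P)|\quad\text{for every }P.
\end{equation}

Let $f$ have $r$ acceptable workers, and let $P_k$ consist of the best $k$ of them. By (\ref{mono}), either $A(P_{k+1})$ is $A(P_k)$ with one worker added, or the two sets have the same size $j$. Consider the second case with $1\le j\le q$. A stable matching of $G[P_k]$ or $G[P_{k+1}]$ in which $f$ has $j$ partners is also stable when $f$ is responsive with quota $j$. The hypothesis then gives $A(P_{k+1})=A(P_k)$, and this is trivially true for $j=0$.

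Let $k^*$ be the largest $k\le r$ with $|A(P_k)|\le q$, and let $S^*=A(P_{k^*})$. We have shown that $A(P_k)\subseteq S^*$ for $k\le k^*$. Either $|S^*|=q$ or $k^*=r$. In both cases the stable matchings of $G[P_{k^*}]$ are stable in the true market, so $S^*$ is the unique stable set of partners of $f$. In both cases, also, $|S^*\cap P_k|\ge\min\{q,|A(P_k)|\}$ for all $k$.

If $|S|>q$, then $S$ is unacceptable. Otherwise (\ref{attain}) gives $|S\cap P_k|\le|S^*\cap P_k|$ for all $k$, and by responsiveness $f$ does not prefer $S$ to $S^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The inequality follows from Theorem \ref{bound} and (\ref{unif}). Let $d/d^*\to0$. For those $n$ with $\sqrt{\delta n}\ge\log n$, we have $d/\sqrt{\delta n}\le2d/d^*\to0$. For the others, $d=o(\log n)$, so $d/\sqrt{n(1-d/n)^n}\le n^{-1/2+o(1)}$.
\end{proof}

\section{The lower bounds}\label{appB}

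We first show that in a balanced market with opposed preferences, the firm-optimal matching is concentrated within a bounded distance of a known level. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{wave}
For every $\eta>0$ there is $A$ such that the following holds for all large $n$ and all integers $m$ with $n/3\le m\le n$. Consider a one-to-one market with $m$ agents on each side and all pairs available and acceptable. The pairs carry independent exponential variables $\tau_{fw}$ of mean $n$. Firms prefer smaller values and workers prefer larger ones. Let $\nu$ be the firm-optimal stable matching, and let $c=(n/m)\log m$. Then, with probability at least $1-\eta$,
\begin{equation}\label{profile}
\max_{e\in\nu}\tau_e\le100\log n,\qquad
\frac1m\sum_{e\in\nu}|\tau_e-c|\le A,\qquad
\frac1m\sum_{e\in\nu}\big((c-\tau_e)^+\big)^2\le A .
\end{equation}
\end{lemma}

\begin{proof}
Run firm-proposing deferred acceptance in continuous time. Each firm $f$ has a counter $x_f$, initially $0$. One firm is active at a time, and its counter rises at unit speed. When $x_f$ reaches $\tau_{fw}$, firm $f$ proposes to $w$, who keeps the proposal with the larger value. The rejected firm is then the active one. If $w$ held nothing, a new firm becomes active.

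The process ends with the perfect matching $\nu$, at the time $T$ when the last worker receives her first proposal. At every moment, the elapsed time equals $\sum_fx_f$. By memorylessness, given the past, the active firm proposes at rate $1/n$ to each worker to whom it has not yet proposed.

\medskip
\noindent\textit{Step 1: the mean.} A worker who has had no proposal receives one at rate $1/n$ at all times. The times of the first proposals to the $m$ workers are therefore independent exponentials of mean $n$, and $T$ is their maximum. So $T/n-\log m$ is bounded in probability. The average of the final counters is $\bar x=T/m$, and $n/m\le3$. Hence there is $B=B(\eta)$ such that the event
$$E_1=\{|\bar x-c|\le B\}$$
has probability at least $1-\eta/4$. Since $c\le3\log n$, on $E_1$ we have $T<4m\log n$ for large $n$.

\medskip
\noindent\textit{Step 2: the maximum.} Let $E_2$ be the event that every agent has at most $\log^2n$ pairs of value at most $100\log n$. Each of these counts is binomial with mean at most $100\log n$, so $\Pp(E_2)\to1$ by the Chernoff bound.

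Let $T'$ be the minimum of $T$, $4m\log n$, and the first time at which some firm has made more than $\log^2n$ proposals. Call a worker \textit{low} if she holds nothing or holds a value at most $16\log n$. Before $T'$, at most $m/4$ counters exceed $16\log n$, so at least $3m/4$ workers are low. Proposals to low workers then occur at rate at least $(3m/4-\log^2n)/n\ge1/5$.

There are at most $n^2$ proposals in all. Thus, except with probability $(n^2+1)e^{-84(\log n)/5}=o(1)$, the interval $[0,T']$ contains no stretch of length $84\log n$ without a proposal to a low worker.

The counter of the currently active firm never jumps upward, because a worker rejects the smaller of two values. Just after a proposal to a low worker, it is at most $16\log n$. Outside the exceptional event, all counters therefore stay at most $100\log n$ up to $T'$. On $E_1\cap E_2$ this forces $T'=T$. So, for large $n$, the event
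$$E=E_1\cap E_2\cap\{\text{all final counters are at most }100\log n\}$$
has probability at least $1-\eta/2$.

\medskip
\noindent\textit{Step 3: the lower tail.} Fix a worker $w$ and a real $k\ge1$, and put $z=c-B-k$. Let $y_w$ be the final value held by $w$. We claim that
\begin{equation}\label{tail}
\Pp(E\cap\{y_w\le z\})\le e^{-(k-1)/3}.
\end{equation}
We may assume $z\ge0$. Let $U$ be the total time during which the active firm has a counter above $z$ and has not yet proposed to $w$. During this time, $w$ receives a proposal of value above $z$ at rate $1/n$. Hence $\Pp(y_w\le z,\ U\ge u)\le e^{-u/n}$ for every $u\ge0$.

On $E\cap\{y_w\le z\}$, at most $\log^2n$ firms ever propose to $w$, and each has a final counter at most $100\log n$. Therefore, for large $n$,
$$U\ge\sum_f(x_f-z)^+-100\log^3n\ge mk-100\log^3n\ge n(k-1)/3 .$$
This proves (\ref{tail}).

Integrating (\ref{tail}) bounds $\E\big[\mathbf 1_E((c-y_w)^+)^2\big]$ by a constant that depends only on $B$. By Markov's inequality there is $A_1=A_1(\eta)$ such that, with probability at least $1-\eta$, the event $E$ holds and $\frac1m\sum_w((c-y_w)^+)^2\le A_1$. In that case
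$$\frac1m\sum_w|y_w-c|=(\bar x-c)+\frac2m\sum_w(c-y_w)^+\le B+2\sqrt{A_1}.$$
Take $A=\max\{A_1,\,B+2\sqrt{A_1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\eta=\varepsilon/5$, take $A$ from Lemma \ref{wave}, and set
$$A'=2A+2,\quad R=3A'/\eta,\quad \lambda=\eta^{-1/2},\quad C=\max\{103,\,8R\lambda\}.$$
Let $N$ be the number of present workers, and let $J$ be the set of integers $m\le n$ with $|m-(1-\delta)n|\le\lambda\sqrt{\delta n}$. By Chebyshev's inequality, $\Pp(N\notin J)\le\eta$. For large $n$, every $m\in J$ is at least $n/3$. Let $\bar m=\max J$.

\medskip
\noindent\textit{The profile.} Give the pairs independent levels $\ell_{fw}$, uniform on $[0,n]$ and independent of the absences. A pair of a present worker is available if $\ell_{fw}\le d$, so $G$ has the law $\mathcal G(n,d,\delta)$. Workers accept all firms and prefer higher levels. The firms $f_1,\dots,f_n$ prefer lower levels, and $f_i$ accepts exactly the levels that are at most
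$$\theta_i=3\log n+4Rs(\bar m+1-i).$$

These preferences can be made independent of $G$. Indeed, give every pair a level uniform on $[0,d]$, independently of $G$, and define preferences by the same rule. The available pairs and their levels have the same joint law as before, and the other pairs play no role in stability. It therefore suffices to prove the bound in expectation over the levels, since some fixed profile then attains it.

Condition on the set of present workers, and suppose that $N=m\in J$. By the choice of $C$,
\begin{equation}\label{range}
\theta_{m+1}\ge3\log n,\qquad \theta_m+100\log n\le d .
\end{equation}
Fix one of the $2s$ points $z=\theta_{m+1}+(2j-1)R$, where $j=1,\dots,2s$. For every integer $k\ge1$,
\begin{equation}\label{gaps}
\theta_{m+1-k}\ge z+kR,\qquad \theta_{m+k}\le z-kR .
\end{equation}
We construct a matching near level $z$ that is likely to be stable.

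\medskip
\noindent\textit{The matching.} Let $c=(n/m)\log m$ and $a=z-c$. By (\ref{range}), $a\ge0$ and $a+100\log n<d$. For the firms $f_1,\dots,f_m$ and the present workers, put
$$u_{fw}=(\ell_{fw}-a)\bmod n,\qquad \tau_{fw}=-n\log(1-u_{fw}/n).$$
The $\tau_{fw}$ are independent exponentials of mean $n$. Let $\nu$ be the matching of Lemma \ref{wave} for these values, and let $E$ now denote the event (\ref{profile}).

For large $n$, if $\tau_{fw}\le100\log n$, then $u_{fw}\le\tau_{fw}\le u_{fw}+1$ and $\ell_{fw}=a+u_{fw}$. On $E$, the pairs of $\nu$ thus have levels in $[a,a+100\log n]$, are available, and satisfy
\begin{equation}\label{conc2}
\frac1m\sum_{e\in\nu}|\ell_e-z|\le A',\qquad \frac1m\sum_{e\in\nu}\big((z-\ell_e)^+\big)^2\le A' .
\end{equation}

\medskip
\noindent\textit{Stability.} On $E$, there are three ways in which $\nu$ could fail to be stable.

First, a firm $f_i$ with $i\le m$ could belong to a blocking pair. The level of that pair would lie between two levels of $\nu$, and hence in $[a,a+100\log n]$. On this interval $\tau$ is an increasing function of $\ell$, so the pair would also block $\nu$ in the market of Lemma \ref{wave}. This is impossible.

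Second, a firm $f_{m+1-k}$ with $k\ge1$ could find its partner unacceptable. By (\ref{gaps}), its level would then exceed $z+kR$. The construction of $\nu$ and the event $E$ are symmetric in $f_1,\dots,f_m$. So the probability that $E$ holds and this happens for some $k$ is at most
$$\sum_{k\ge1}\E\Big[\mathbf 1_E\,\frac{|\{e\in\nu:\ell_e>z+kR\}|}{m}\Big]\le\E\Big[\mathbf 1_E\,\frac1{mR}\sum_{e\in\nu}(\ell_e-z)^+\Big]\le\frac{A'}{R}.$$

Third, an unmatched firm $f_{m+k}$ with $k\ge1$ could block with the worker of some $e\in\nu$. By (\ref{gaps}), the level of the blocking pair would lie in $(\ell_e,\,z-kR]$. The levels of these firms are independent of those of $f_1,\dots,f_m$. Given the latter, on $E$, this happens with probability at most
$$\frac1n\sum_{e\in\nu}\sum_{k\ge1}(z-kR-\ell_e)^+\le\frac1{2nR}\sum_{e\in\nu}\big((z-\ell_e)^+\big)^2\le\frac{A'}{R}.$$

\medskip
\noindent\textit{Counting partners.} By (\ref{conc2}), on $E$ at most $mA'/R$ workers have a level outside $(z-R,z+R)$ in $\nu$. The expected number of present workers with no stable partner at a level in this interval is therefore at most
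$$n\,(\eta+3A'/R)=2\eta n .$$
The $2s$ intervals are disjoint, so they give distinct partners. A worker with fewer than $s$ stable partners misses more than $s$ of them. The expected number of such workers is thus at most $2s\cdot2\eta n/s=4\eta n$. The event $N\notin J$ adds at most $\eta n$, and the total is at most $5\eta n=\varepsilon n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
Let $q=\lceil30\log n\rceil$. Color the pair $(f_i,w_j)$ red if $i+j$ is even, and blue otherwise. An agent finds a nonempty set acceptable if it has at most $q$ members and all the corresponding pairs have the same color. Firms rank all acceptable red sets above all blue ones, and workers do the opposite. Within a color, sets are ranked by the sum of $2^{-i}$ over the indices $i$ of their members.

A firm thus chooses the first $q$ red members of $S$ if $S$ has a red member, and otherwise the first $q$ blue members (all of them, in either case, if there are fewer). A chosen worker is still chosen when others are removed, so this choice is substitutable. The same holds for workers.

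A given firm has no available red pair with probability at most $(1-d/(2n))^{\lfloor n/2\rfloor}=n^{-5/4+o(1)}$. The same bound holds for the probability that a given present worker has no available blue pair. By the Chernoff bound, a given agent has more than $q$ available pairs with probability at most $2^{-q}$. With probability tending to one, none of these events occurs for any agent.

In that case the set of all available red pairs is stable. Each agent keeps its partners, and no firm wants a blue pair because it holds a red one. Symmetrically, the set of all available blue pairs is stable. These two matchings are disjoint. Every firm is matched in the first, and every present worker is matched in the second.
\end{proof}

\end{document}
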